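\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain} \numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}

\title[Radial Multipliers on the $q$-Araki--Woods Algebras]{Radial Multipliers on the $q$-Araki--Woods Algebras for All $-1<q<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We compute the completely bounded norm of every radial multiplier on a $q$-Araki--Woods algebra with infinitely many generators, for all $q\in(-1,1)$. Apart from two boundary terms, it is the trace norm of an explicit weighted Hankel matrix which depends only on the symbol and on $|q|$. For these algebras, this solves the classification problem raised by Avsec, Brannan and Wasilewski and proves their conjecture that the norm does not depend on the type. We deduce a sharp comparison with the free case and the exact linear growth rate of the projections onto words of a given length.
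\end{abstract}

\maketitle

\section{Introduction}

Finite rank approximations of non-amenable operator algebras are often built from radial multipliers, the maps which rescale a word by a function of its length. Haagerup used them for the free groups in \cite{Ha}, and their completely bounded norms were later determined exactly. By the theorem of Haagerup, Steenstrup and Szwarc \cite{HSS}, a bounded function $\varphi$ of the word length defines a completely bounded multiplier of $L\mathbb{F}_\infty$ if and only if the Hankel matrix $[\varphi(k+l)-\varphi(k+l+2)]_{k,l\geq0}$ is trace class. In that case $\varphi(n)=c_++c_-(-1)^n+o(1)$, and the norm is
\begin{equation}\label{free}
|c_+|+|c_-|+\big\|[\varphi(k+l)-\varphi(k+l+2)]_{k,l\geq0}\big\|_1 .
\end{equation}
Houdayer and Ricard proved in \cite{HR} that the same formula holds for the free Araki--Woods factors of Shlyakhtenko \cite{Sh} with infinitely many generators. Haagerup and M\"oller treated reduced free products in \cite{HM}.

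The $q$-Araki--Woods algebras deform these factors. Bo\.zejko and Speicher introduced the tracial ones, the $q$-Gaussian algebras, in \cite{BS1} (see also \cite{BKS}), and Hiai gave the general construction in \cite{Hi}. An orthogonal representation $(U_t)$ of $\R$ on a real Hilbert space $H_\R$ determines a von Neumann algebra $\Gamma_q(H_\R,U)$. Its generators $s(h)$, $h\in H_\R$, have vacuum moments
\[
\langle\Omega,s(h_1)\cdots s(h_n)\Omega\rangle=\sum_{\pi}q^{\operatorname{cr}(\pi)}\prod_{\{j<k\}\in\pi}\langle h_j,h_k\rangle_U ,
\]
where $\pi$ runs over the pair partitions of $\{1,\dots,n\}$ and $\operatorname{cr}$ counts crossings. The radial multiplier $m_\varphi$ multiplies the Wick words of length $n$ by $\varphi(n)$.

These algebras are factors when $\dim H_\R\geq2$, by the work of Kumar, Skalski and Wasilewski \cite{KSW}. Guionnet and Shlyakhtenko proved in \cite{GS} that the $q$-Gaussian algebras are free group factors when the dimension is finite and $|q|$ is small enough. In infinite dimension this fails for every $q\neq0$ by a theorem of Caspers \cite{Ca}, and Ding and Yang recently showed in \cite{DY} that distinct values of $q$ give non-isomorphic algebras.

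Much less is known about radial multipliers when $q\neq0$. Avsec proved in \cite{Av} that the projection $P_n$ onto the Wick words of length $n$ in a $q$-Gaussian algebra satisfies $\|P_n\|_{cb}=O(n^2)$, and deduced the weak* completely contractive approximation property (w*CCAP). A simpler proof appears in \cite{Wa}. Avsec, Brannan and Wasilewski showed in \cite{ABW} that a completely bounded radial multiplier on $\Gamma_q(\ell^2_\R)$ transfers to every $q$-Araki--Woods algebra with no increase in norm. They raised the problem of classifying radial multipliers, which they noted appears hard even for small $|q|$. They also conjectured that the norm is independent of the type, as in \cite{HR}, and expected their transference to be isometric and bijective. We know of no later progress on these questions.

Our first result answers them in infinite dimension, the setting of \cite{HR}. For $0\leq p<1$ and $0\leq k\leq\infty$, write $(z;p)_k=\prod_{0\leq r<k}(1-zp^r)$, with the convention $0^0=1$. Given a bounded function $\varphi:\{0,1,2,\dots\}\to\C$, put
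\begin{equation}\label{B}
\psi_p(n)=\sum_{t\geq0}\frac{(-1)^tp^{\binom t2}}{(p;p)_t}\,\varphi(n+2t),\qquad
B_p(\varphi)=\left[\frac{\psi_p(k+l)}{\sqrt{(p;p)_k(p;p)_l}}\right]_{k,l\geq0}.
\end{equation}
If $B_p(\varphi)$ is trace class, then $\varphi(n)=c_++c_-(-1)^n+o(1)$ by Lemma \ref{functional} below, and we define
\[
\|\varphi\|_{[p]}=|c_+|+|c_-|+\|B_p(\varphi)\|_1 .
\]
Otherwise we set $\|\varphi\|_{[p]}=\infty$. For $p=0$ this is \eqref{free}.

\begin{thma}
Let $-1<q<1$, let $p=|q|$, and let $m_\varphi$ be the radial multiplier on $\Gamma_q(H_\R,U)$ with bounded symbol $\varphi$.
\begin{enumerate}
\item For every $(H_\R,U)$ we have $\|m_\varphi\|_{cb}\leq\|\varphi\|_{[p]}$.
\item If $\dim H_\R=\infty$, then $\|m_\varphi\|_{cb}=\|\varphi\|_{[p]}$.
\end{enumerate}
\end{thma}

The starting point is the key idea of \cite{Av}. Avsec uses inclusion/exclusion to write a Wick word as an alternating sum of products of two shorter Wick words, with coefficients $(-1)^tq^{\binom t2}$, and then estimates the terms separately. We keep the signs. Once the terms are weighted by the moments of the quantum disc, the Fock space version of his alternating sum becomes a \emph{positive} operator. To prove this we give each tensor factor one of two colors and braid the colors with a Hecke $R$-matrix. The square root of the positive operator then yields an optimal factorization of $m_\varphi$. The matching lower bound comes from a central limit which converges in operator norm.

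The formula can be evaluated in the basic examples, which gives our second result. We write $z^N$ for the radial multiplier with symbol $n\mapsto z^n$.

\begin{thmb}
Let $-1<q<1$, $p=|q|$ and $\dim H_\R=\infty$. The following hold on $\Gamma_q(H_\R,U)$.
\begin{enumerate}
\item For every bounded $\varphi$,
\[
\|\varphi\|_{[0]}\leq\|m_\varphi\|_{cb}\leq\frac{(-p;p)_\infty}{(p;p)_\infty}\,\|\varphi\|_{[0]},
\]
and both constants are optimal.
\item For complex $z$ with $|z|<1$,
$\displaystyle\|z^N\|_{cb}=\frac{|(z^2;p)_\infty|}{(|z|^2;p)_\infty}$.
\item As $n\to\infty$,
$\displaystyle\|P_n\|_{cb}=\frac{n}{(p;p)_\infty}\int_0^{2\pi}|(e^{i\theta};p)_\infty|\,\frac{d\theta}{2\pi}+O(1)$.
\end{enumerate}
\end{thmb}

Thus the \emph{class} of completely bounded radial multipliers does not depend on $q$, although the \emph{norm} does. In finite dimension we prove only the upper bounds; see Remark \ref{finite}.

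Section 2 collects what we need about twisted Fock spaces and the quantum disc. Section 3 proves the upper bound, in fact for every Yang--Baxter twist of norm less than one. Section 4 proves the lower bound and completes Theorem A, and Section 5 contains the proof of Theorem B.

\section{Preliminaries}

Inner products are linear in the second variable.

\subsection{The Twisted Fock Space}
A \emph{twist} on a complex Hilbert space $H$ is a self-adjoint operator $T\in B(H\otimes H)$ whose copies $T_k$, acting on the factors $k,k+1$ of $H^{\otimes n}$, satisfy
\[
T_kT_{k+1}T_k=T_{k+1}T_kT_{k+1}.
\]
The main example is $q$ times the flip, but other twists are needed even to treat this case. If $\sigma\in S_n$ has a reduced expression $s_{k_1}\cdots s_{k_r}$ in the adjacent transpositions, then $T_\sigma=T_{k_1}\cdots T_{k_r}$ depends only on $\sigma$. Put $Q_n=\sum_{\sigma\in S_n}T_\sigma$. We use the following result of Bo\.zejko and Speicher \cite[Section 2]{BS2}.

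\begin{theorem}\label{BS}
If $T$ is a twist with $\|T\|<1$, then each $Q_n$ is positive and invertible.
\end{theorem}

Fix a twist $T$ and a number $p$ with $\|T\|\leq p<1$. Let $\F^n$ be $H^{\otimes n}$ with the inner product $\langle\xi,Q_n\eta\rangle$, and let $\F=\bigoplus_{n\geq0}\F^n$, where $\F^0=\C\Omega$. When $T$ is $q$ times the flip we write $\F_q(H)$ for $\F$.

For $J\subset\{1,\dots,n\}$, let $\sigma_J$ be the permutation which brings the letters in the places $J$ to the front, preserving the order within $J$ and within its complement. On $H^{\otimes n}$ set
\[
D_t=\sum_{|J|=t}T_{\sigma_J}.
\]
Every permutation is uniquely $\tau\sigma_J$ with $|J|=t$ and $\tau\in S_t\times S_{n-t}$, and the lengths add. Hence
\begin{equation}\label{coset}
Q_n=(Q_t\otimes Q_{n-t})D_t=D_t^*(Q_t\otimes Q_{n-t}),
\end{equation}
where the adjoint is taken in the undeformed inner product. The norm of $D_t$ is at most the Gaussian binomial coefficient $\binom nt_p\leq1/(p;p)_t$.

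Let $M_t:\F^t\otimes\F\to\F$ be concatenation, and let $M_{t,s}$ be its restriction to $\F^t\otimes\F^s$. By \eqref{coset}, $M_t^*$ acts on $\F^n$ as $D_t$ for $n\geq t$, and as zero for $n<t$. The norm of a self-adjoint operator is its spectral radius, which is unchanged by passing to an equivalent inner product. Therefore
\begin{equation}\label{Mbound}
\|M_t\|^2=\|M_tM_t^*\|\leq1/(p;p)_t .
\end{equation}

For $x\in B(\F^j,\F^i)$ we define the normally ordered operator
\[
\Lambda(x)=M_i(x\otimes1)M_j^*\in B(\F).
\]
If $\ell(\xi)=M_i(\xi\otimes\,\cdot\,)$ denotes creation by $\xi\in\F^i$, then $\Lambda(\xi\eta^*)=\ell(\xi)\ell(\eta)^*$. A finite sum of operators $\Lambda(x)$ with $i+j=n$ is called \emph{homogeneous of degree $n$}.

Finally, let $F_t=T_{w}$ on $H^{\otimes t}$, where $w$ is the order-reversing permutation. It is self-adjoint and satisfies $F_tT_k=T_{t-k}F_t$, so it commutes with $Q_t$. Thus $F_t$ is self-adjoint on $\F^t$, with norm at most $p^{\binom t2}$. The operator $\Lambda(F_t)$ acts on $\F^n$, $n\geq t$, as
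\[
\Theta_t=(F_t\otimes1)D_t .
\]

\subsection{The $q$-Araki--Woods Algebras and Wick Products}
Write $U_t=A^{it}$ on the complexification $H_\C$ of $H_\R$, and let $I$ be the complex conjugation, so that $IAI=A^{-1}$. Let $H$ be the completion of $H_\C$ for
\[
\langle\xi,\eta\rangle_U=\big\langle\xi,\tfrac{2A}{1+A}\eta\big\rangle .
\]
Then $\Gamma_q(H_\R,U)$ is the von Neumann algebra on $\F_q(H)$ generated by the operators $s(h)=\ell(h)+\ell(h)^*$, $h\in H_\R$. For $\xi,\eta\in H$ we have
\begin{equation}\label{qccr}
\ell(\xi)^*\ell(\eta)=\langle\xi,\eta\rangle_U+q\,\ell(\eta)\ell(\xi)^* .
\end{equation}
The next statement is the Wick formula. See \cite[Proposition 2.7]{BKS} for the tracial case and \cite[Section 2]{ABW} in general.

\begin{theorem}\label{wick}
For $h_1,\dots,h_n\in H_\C$, the Wick word with vacuum vector $h_1\otimes\dots\otimes h_n$ is
\[
W(h_1\otimes\dots\otimes h_n)=\sum_{J\subset\{1,\dots,n\}}q^{|\sigma_J|}\prod_{k\in J}\ell(h_k)\prod_{k\notin J}\ell(Ih_k)^* .
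\]
Here $|\sigma_J|$ is the length of $\sigma_J$, and both products are in increasing order. The Wick words span a weak* dense $*$-subalgebra of $\Gamma_q(H_\R,U)$.
\end{theorem}

In particular a Wick word of length $n$ is homogeneous of degree $n$. The multiplier $m_\varphi$ is defined on the span of the Wick words, and $\|m_\varphi\|_{cb}\in[0,\infty]$ is computed there. When $\|\varphi\|_{[|q|]}$ is finite, our upper bound produces a normal extension to $\Gamma_q(H_\R,U)$ with the same bound. So Theorem A holds equally on the span, on its norm closure, and on the von Neumann algebra.

\subsection{The Quantum Disc}
For $0\leq p<1$, let $a=a_p$ be the weighted shift on $\ell^2$ given by $ae_m=\sqrt{1-p^{m+1}}\,e_{m+1}$. It satisfies $a^*a-paa^*=1-p$, so the operators $a^ia^{*j}$ span a dense subspace of $C^*(a)$. We have
\begin{equation}\label{aij}
a^ia^{*j}e_{j+s}=\frac{\sqrt{(p;p)_{i+s}(p;p)_{j+s}}}{(p;p)_s}\,e_{i+s},
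\end{equation}
and $a^{*j}e_m=0$ for $m<j$. In particular $a^ta^{*t}e_m=\pi_t(m)e_m$, where
\[
\pi_t(m)=(1-p^m)(1-p^{m-1})\cdots(1-p^{m-t+1})\quad(t\leq m),
\]
and $\pi_t(m)=0$ for $t>m$. The following fact is well known (see \cite{JSW}), and we include the short proof.

\begin{lemma}\label{disc}
Let $b$ be a non-invertible element of a unital C*-algebra with $b^*b-pbb^*=1-p$. Then $a\mapsto b$ extends to an isomorphism $C^*(a)\to C^*(b)$. Moreover $C^*(a)$ is the Toeplitz algebra.
\end{lemma}

\begin{proof}
Since $b^*b\geq1-p$, the element $u=b(b^*b)^{-1/2}$ is a non-unitary isometry. Put $y=1-b^*b$. The relation gives $y=p(1-bb^*)=p(1-uu^*)+p\,uyu^*$. By iteration,
\[
y=\sum_{k\geq0}p^{k+1}u^k(1-uu^*)u^{*k},\qquad b=u(1-y)^{1/2}.
\]
So $C^*(b)=C^*(u)$, and $b$ is given by a fixed expression in $u$. For $b=a$ the isometry $u$ is the unilateral shift. By Coburn's theorem \cite{Co}, any two non-unitary isometries correspond under an isomorphism of the C*-algebras they generate.
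\end{proof}

Thus $C^*(a)$ contains the compact operators, and for $|\zeta|=1$ it has a character $\chi_\zeta$ which vanishes on them and sends $a$ to $\zeta$.

Put $\varepsilon_t=(-1)^tp^{\binom t2}/(p;p)_t$. Euler's identities state that
\begin{equation}\label{euler}
(z;p)_\infty=\sum_{t\geq0}\varepsilon_tz^t,\qquad \frac1{(z;p)_\infty}=\sum_{s\geq0}\frac{z^s}{(p;p)_s}\quad(|z|<1).
\end{equation}
Hence $\sum_{s+t=n}\varepsilon_t/(p;p)_s=\delta_{n,0}$. If $S$ is the backward shift on $\ell^\infty$, then \eqref{B} reads $\psi_p=(S^2;p)_\infty\varphi$.

\begin{lemma}\label{functional}
Let $\varphi$ be bounded. There is a bounded functional $\omega$ on $C^*(a)$ with $\omega(a^ia^{*j})=\varphi(i+j)$ for all $i,j$ if and only if $B_p(\varphi)$ is trace class. In that case $\varphi(n)=c_++c_-(-1)^n+o(1)$ for some $c_\pm\in\C$,
\begin{equation}\label{decomp}
\varphi(i+j)=\Tr\big(B_p(\varphi)a^ia^{*j}\big)+c_++c_-(-1)^{i+j},
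\end{equation}
and $\|\omega\|=\|\varphi\|_{[p]}$.
\end{lemma}

\begin{proof}
By \eqref{aij} and \eqref{euler}, the norm convergent series $\sum_t\varepsilon_ta^ta^{*t}$ is the projection onto $\C e_0$. So the matrix units of $B(\ell^2)$ are
\[
e_ke_l^*=\frac{1}{\sqrt{(p;p)_k(p;p)_l}}\sum_{t\geq0}\varepsilon_t\,a^{k+t}a^{*(l+t)} .
\]
If $\omega$ exists, the symmetric matrix $B_p(\varphi)$ therefore represents its restriction to the compact operators, and is trace class.

Conversely, suppose that $B_p(\varphi)$ is trace class. Its main diagonal and the adjacent diagonal are summable, so $\psi_p\in\ell^1$. The sequence
\[
\varphi_0(n)=\sum_{s\geq0}\frac{\psi_p(n+2s)}{(p;p)_s}
\]
tends to zero, and $\Tr(B_p(\varphi)a^ia^{*j})=\varphi_0(i+j)$ by \eqref{aij}. By \eqref{euler}, $(S^2;p)_\infty\varphi_0=\psi_p$. Now $(S^2;p)_\infty=(pS^2;p)_\infty(1-S^2)$, and the first factor is invertible on $\ell^\infty$. Hence $\varphi-\varphi_0$ is $2$-periodic, which proves \eqref{decomp}. It follows that
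\[
\omega=\Tr(B_p(\varphi)\,\cdot\,)+c_+\chi_1+c_-\chi_{-1}
\]
has the required values. The norm of a functional on $C^*(a)$ is the sum of the norms of its normal part and of its part vanishing on the compact operators. This gives $\|\omega\|=\|\varphi\|_{[p]}$.
\end{proof}

\section{Proof of the Upper Bound}

Throughout this section $T$ is any twist with $\|T\|\leq p<1$, and $a=a_p$. The upper bound is a consequence of the following proposition.

\begin{prop}\label{coaction}
There is a normal unital completely positive map $\Delta:B(\F)\to B(\F\otimes\ell^2)$ such that
\[
\Delta(\Lambda(x))=\Lambda(x)\otimes a^ia^{*j}\qquad\text{for all }i,j\geq0\text{ and }x\in B(\F^j,\F^i).
\]
\end{prop}

For $T=0$ and $p=0$, the restriction of $\Delta$ to the Toeplitz algebra is the $*$-homomorphism $\ell(h)\mapsto\ell(h)\otimes a$. For $q\neq0$ the operators $\ell(h)\otimes a$ do not satisfy \eqref{qccr}, so no such homomorphism is available. We shall build $\Delta$ from the operator
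\begin{equation}\label{Z}
Z=\sum_{t\geq0}(-1)^t\Lambda(F_t)\otimes a^ta^{*t}\in B(\F\otimes\ell^2).
\end{equation}
The series converges in norm by \eqref{Mbound}. Two facts are needed: an inclusion/exclusion identity, and the positivity of $Z$.

The identity is a Fock space form of the cancellation in Section 3 of \cite{Av}. For the $q$-flip, $F_t$ is $q^{\binom t2}$ times the reversal of tensors, which accounts for the coefficients found there. Product formulas of this kind are familiar in the combinatorics of deformed symmetrizers; see \cite{Za,DKKT}.

\begin{lemma}\label{inclexcl}
Let $C_j=T_1T_2\cdots T_{j-1}$ on $H^{\otimes n}$, with $C_1=1$. Then
\begin{equation}\label{theta}
\Theta_t=\sum_{1\leq j_1<\dots<j_t\leq n}C_{j_t}\cdots C_{j_1}.
\end{equation}
For $n\geq1$ we have
\begin{equation}\label{cancel}
\sum_{t=0}^n(-1)^t(F_t\otimes1)D_t=0,\qquad\sum_{t=0}^n(-1)^t(1\otimes F_t)D_{n-t}=0 .
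\end{equation}
\end{lemma}

\begin{proof}
The permutation underlying $C_j$ moves the letter in place $j$ to the front. So for $J=\{j_1<\dots<j_t\}$, the permutation underlying $C_{j_t}\cdots C_{j_1}$ is $\sigma_J$ followed by the reversal of the first $t$ letters. Its length is
\[
\binom t2+\sum_r(j_r-r)=\sum_r(j_r-1),
\]
which is the number of generators in the product. The expression is therefore reduced, and $C_{j_t}\cdots C_{j_1}=(F_t\otimes1)T_{\sigma_J}$. Summing over $J$ gives \eqref{theta}. It follows that
\[
\sum_t(-1)^t\Theta_t=(1-C_n)\cdots(1-C_1)=0,
\]
which is the first identity in \eqref{cancel}. The argument used only the braid relations, so we may replace each $T_k$ by $T_{n-k}$. This turns $F_t\otimes1$ into $1\otimes F_t$ and $D_t$ into $D_{n-t}$, and gives the second identity.
\end{proof}

We turn to positivity. The operator $Z$ preserves each subspace $\F^n\otimes e_m$, and acts there as
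\[
Z_{n,m}=\sum_{t=0}^n(-1)^t\pi_t(m)\,\Theta_t .
\]

\begin{exam}
For $n=2$ we have $\Theta_1=1+T$ and $\Theta_2=T$. So for $m\geq1$,
\[
Z_{2,m}=p^m-(1-p^m)p^{m-1}T\geq p^{2m}.
\]
When $p>0$, positivity for all $m$ is equivalent to $T\leq p$. The weights $\pi_t(m)$ thus leave no room to spare.
\end{exam}

\begin{notation}
Assume $p>0$. Let $f_0,f_1$ be an orthonormal basis of $\C^2$, regarded as two colors. Put
\[
g=\sqrt p\,f_0\otimes f_1-f_1\otimes f_0,\qquad\rho=1-p^{-1}gg^*\in B(\C^2\otimes\C^2).
\]
On $(\C^2)^{\otimes n}$, let $E_k$ be the projection onto color $0$ in place $k$. Let $E_{[t]}=E_1\cdots E_t$, with $E_{[0]}=1$.
\end{notation}

Up to normalization, $\rho$ is Jimbo's $R$-matrix \cite{Ji}. The probability measures in the next proof are the extreme $q$-exchangeable measures of Gnedin and Olshanski \cite{GO}.

\begin{lemma}\label{colors}
The operator $\rho$ has the following properties.
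\begin{enumerate}
\item It is a twist on $\C^2$, and $\|\rho\|=1/p$.
\item $E_k\rho_kE_k=E_kE_{k+1}=E_kE_{k+1}\rho_k=\rho_kE_kE_{k+1}$.
\item For all $n$ and $m$ there is a unit vector $v\in(\C^2)^{\otimes n}$, fixed by every $\rho_k$, such that $\|E_{[t]}v\|^2=\pi_t(m)$ for $0\leq t\leq n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\|g\|^2=1+p$, the eigenvalues of $\rho$ are $1$ and $-1/p$. Put $u_k=1-\rho_k$. Then $u_k^2=(1+p^{-1})u_k$. A direct computation gives $(g^*\otimes1)(1\otimes g)=-\sqrt p\,\id_{\C^2}$, whence $u_ku_{k\pm1}u_k=p^{-1}u_k$. Therefore
\[
\rho_1\rho_2\rho_1=1-u_1-u_2+u_1u_2+u_2u_1=\rho_2\rho_1\rho_2 .
\]

(2) This follows from $E_1g=\sqrt p\,f_0\otimes f_1$ and $E_1E_2g=0$.

(3) Generate a random word $w\in\{0,1\}^n$ from left to right, using a counter which starts at $m$. When the counter reads $k$, write $0$ with probability $1-p^k$ and lower the counter by one. Otherwise write $1$ and leave the counter unchanged. Set
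\[
v=\sum_w\sqrt{\Pr(w)}\;f_{w_1}\otimes\dots\otimes f_{w_n}.
\]
The probability that the first $t$ letters are $0$ is $\pi_t(m)$. From a counter value $k\geq1$, the blocks $01$ and $10$ have probabilities $(1-p^k)p^{k-1}$ and $p^k(1-p^k)$, and they lead to the same new value. From $k=0$ both have probability zero. Thus replacing an adjacent pair $01$ by $10$ multiplies $\Pr(w)$ by $p$. This says that $g^*$, applied to any two adjacent places, annihilates $v$. So $v$ is fixed by every $\rho_k$.
\end{proof}

The next lemma is the heart of the paper. The step from invertibility to positivity along a path is the device of \cite{Za,BS2}.

\begin{lemma}\label{positive}
The operator $Z$ is positive.
\end{lemma}

\begin{proof}
We must show that $Q_nZ_{n,m}\geq0$ on $H^{\otimes n}$. For $n=0$ there is nothing to prove. If $p=0$, then $T=0$ and $Z_{n,m}=1-\pi_1(m)\geq0$. So let $p>0$. Replacing $T$ by $\lambda T$ and letting $\lambda\uparrow1$, we may assume $\|T\|<p$.

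By Lemma \ref{colors}(1), $\widetilde T=T\otimes\rho$ is a twist on $H\otimes\C^2$ with $\|\widetilde T\|<1$. We mark the operators associated with it by tildes. We identify $(H\otimes\C^2)^{\otimes n}$ with $H^{\otimes n}\otimes(\C^2)^{\otimes n}$, so that $\widetilde T_\sigma=T_\sigma\otimes\rho_\sigma$. Define
\[
\Pi(z)=(1-zE_1\widetilde C_n)\cdots(1-zE_1\widetilde C_2)(1-zE_1\widetilde C_1),\qquad0\leq z\leq1 .
\]

\emph{Step 1: expansion of $\Pi(z)$.} For $1\leq t\leq j$ we claim that
\begin{equation}\label{push}
E_1\widetilde C_jE_{[t-1]}=E_{[t]}\widetilde C_j .
\end{equation}
Only the color leg is involved. Since $E_k$ commutes with $\rho_l$ for $l>k$, Lemma \ref{colors}(2) gives
\begin{align*}
E_1\rho_1\cdots\rho_{j-1}E_{[t-1]}
&=E_1(\rho_1E_1)(\rho_2E_2)\cdots(\rho_{t-1}E_{t-1})\,\rho_t\cdots\rho_{j-1}\\
&=E_{[t]}\,\rho_t\cdots\rho_{j-1}=E_{[t]}\,\rho_1\cdots\rho_{j-1},
\end{align*}
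as claimed. By \eqref{push} and induction on $t$, for $j_1<\dots<j_t$ we have
\[
(E_1\widetilde C_{j_t})\cdots(E_1\widetilde C_{j_1})=E_{[t]}\widetilde C_{j_t}\cdots\widetilde C_{j_1}.
\]
Applying \eqref{theta} to $\widetilde T$, we obtain
\begin{equation}\label{Pi}
\Pi(z)=\sum_{t=0}^n(-z)^tE_{[t]}\widetilde\Theta_t .
\end{equation}

\emph{Step 2: $\widetilde Q_n\Pi(1)$ is positive.} By \eqref{coset},
\[
\widetilde Q_nE_{[t]}\widetilde\Theta_t=\widetilde D_t^*\big(\widetilde Q_tE_{[t]}\widetilde F_t\otimes\widetilde Q_{n-t}\big)\widetilde D_t .
\]
By Lemma \ref{colors}(2), $E_{[t]}$ commutes with $\widetilde T_k$ for $k<t$. So $\widetilde Q_t$, $E_{[t]}$ and $\widetilde F_t$ are commuting self-adjoint operators, and $\widetilde Q_n\Pi(z)$ is self-adjoint.

Since $\|E_1\widetilde C_j\|\leq1$, the operator $\Pi(z)$ is invertible for $0\leq z<1$. By Theorem \ref{BS}, $z\mapsto\widetilde Q_n\Pi(z)$ is then a norm continuous path of invertible self-adjoint operators on $[0,1)$ which starts at a positive operator. All of its values are therefore positive, and so is the limit $\widetilde Q_n\Pi(1)$.

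\emph{Step 3: removing the colors.} Let $v$ be as in Lemma \ref{colors}(3), and let $\xi\in H^{\otimes n}$. Then $\widetilde T_\sigma(\xi\otimes v)=T_\sigma\xi\otimes v$ for every $\sigma$. By \eqref{Pi},
\begin{align*}
0\leq\langle\xi\otimes v,\widetilde Q_n\Pi(1)(\xi\otimes v)\rangle
&=\sum_t(-1)^t\langle Q_n\xi\otimes v,\Theta_t\xi\otimes E_{[t]}v\rangle\\
&=\sum_t(-1)^t\pi_t(m)\langle\xi,Q_n\Theta_t\xi\rangle=\langle\xi,Q_nZ_{n,m}\xi\rangle .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{coaction}]
For $\zeta$ in the span of the spaces $\F^n\otimes\ell^2$, define
\[
V\zeta=\sum_{k\geq0}(1_{\F^k}\otimes Z^{1/2})(M_k\otimes a^k)^*\zeta\ \in\ \bigoplus_{k\geq0}\F^k\otimes(\F\otimes\ell^2)=\F\otimes(\F\otimes\ell^2).
\]
The sum is finite. The identities below are identities of sesquilinear forms on such vectors, so all sums in them are finite as well.

Let $x\in B(\F^j,\F^i)$. The operator $\Lambda(x)$ vanishes on $\F^n$ for $n<j$, and it maps $\F^{j+s}$ to $\F^{i+s}$ by $y_s=M_{i,s}(x\otimes1)M_{j,s}^*$. Concatenation is associative:
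\begin{equation}\label{assoc}
M_{i+s}(M_{i,s}\otimes1)=M_i(1\otimes M_s).
\end{equation}
Letting $\Lambda(x)$ act on the first leg of $\F\otimes(\F\otimes\ell^2)$, we get
\begin{align*}
V^*(\Lambda(x)\otimes1)V&=\sum_{s\geq0}(M_{i+s}\otimes a^{i+s})(y_s\otimes Z)(M_{j+s}\otimes a^{j+s})^*\\
&=(M_i\otimes a^i)(x\otimes\Sigma)(M_j\otimes a^j)^*,
\end{align*}
where
\[
\Sigma=\sum_{s\geq0}(M_s\otimes a^s)(1_{\F^s}\otimes Z)(M_s\otimes a^s)^* .
\]
By \eqref{assoc} again,
\[
M_s(1_{\F^s}\otimes\Lambda(F_t))M_s^*=\Lambda\big(M_{s,t}(1\otimes F_t)M_{s,t}^*\big)=\Lambda\big((1\otimes F_t)D_s\big),
\]
where $(1\otimes F_t)D_s$ acts on $\F^{s+t}$. Inserting \eqref{Z} and using the second identity in \eqref{cancel}, we find
\[
\Sigma=\sum_{n\geq0}\Lambda\Big(\sum_{s+t=n}(-1)^t(1\otimes F_t)D_s\Big)\otimes a^na^{*n}=1 .
\]
Thus $V^*(\Lambda(x)\otimes1)V=\Lambda(x)\otimes a^ia^{*j}$. The case $i=j=0$ shows that $V$ extends to an isometry, and $\Delta(y)=V^*(y\otimes1)V$ is the required map.
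\end{proof}

\begin{cor}\label{upper}
If $\|\varphi\|_{[p]}<\infty$, there is a normal map $\Phi_\varphi:B(\F)\to B(\F)$ with $\|\Phi_\varphi\|_{cb}\leq\|\varphi\|_{[p]}$ which multiplies every homogeneous operator of degree $n$ by $\varphi(n)$.
\end{cor}

\begin{proof}
Let $\gamma$ be conjugation by the unitary which acts on $\F^n$ as $(-1)^n$. It multiplies homogeneous operators of degree $n$ by $(-1)^n$. By \eqref{decomp} and Proposition \ref{coaction}, we may take
\[
\Phi_\varphi=\big(\id\otimes\Tr(B_p(\varphi)\,\cdot\,)\big)\circ\Delta+c_+\id+c_-\gamma .\qedhere
\]
\end{proof}

\section{A Central Limit in Norm}

In this section $T$ is $q$ times the flip and $\dim H_\R=\infty$. We show that a quantum disc can be approximated in norm by Wick words with operator coefficients, in a way which respects degrees. Central limits of tensor products are used for transference in \cite{JZ,ABW}, and the lower bound in \cite{HR} likewise reduces to a Toeplitz algebra. The goal is the following estimate.

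\begin{prop}\label{lower}
Let $q'\in(-1,1)$ be such that $s=qq'\geq0$. Then $\|\varphi\|_{[s]}\leq\|m_\varphi\|_{cb}$.
\end{prop}

Let $K\subset H_\C$ be the spectral subspace of $A$ for $[1,\infty)$. Since $H_\C=K+IK$, the space $K$ is infinite dimensional. For $\xi\in K$,
\begin{equation}\label{contr}
\|I\xi\|_U^2=\big\langle\xi,\tfrac2{1+A}\xi\big\rangle\leq\|\xi\|_U^2 .
\end{equation}
Choose $\xi_1,\xi_2,\ldots\in K$ orthonormal in $H$, and write $\ell_k=\ell(\xi_k)$. Let $\eta_1,\dots,\eta_d$ be the standard basis of $\C^d$, and let $b_1,\dots,b_d$ be the corresponding creation operators on $\F_{q'}(\C^d)$. Put
\[
L_d=d^{-1/2}\sum_{k=1}^d\ell_k\otimes b_k .
\]

\begin{lemma}\label{relation}
The sequence $(L_d)$ is bounded, and $\|L_d^*L_d-sL_dL_d^*-1\|=O(1/d)$.
\end{lemma}

\begin{proof}
By \eqref{Mbound} with $t=1$, the sums $\sum_k\ell_k\ell_k^*$ and $\sum_kb_kb_k^*$ are bounded independently of $d$, and $\|\sum_kb_k^*b_k\|\leq d/(1-|q'|)$. The Cauchy--Schwarz inequality for operators then bounds $\|L_d\|$. By \eqref{qccr},
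\begin{align*}
L_d^*L_d&=\frac1d\sum_{k,l}(\delta_{kl}+q\,\ell_l\ell_k^*)\otimes(\delta_{kl}+q'b_lb_k^*)\\
&=1+sL_dL_d^*+\frac1d\Big(q\sum_k\ell_k\ell_k^*\otimes1+q'\,1\otimes\sum_kb_kb_k^*\Big).\qedhere
\end{align*}
\end{proof}

The operator $L_d$ does not belong to $\Gamma_q(H_\R,U)\otimes B(\F_{q'}(\C^d))$, so we approximate its monomials by Wick words. Define
\[
X_{ij}^{(d)}=d^{-\frac{i+j}2}\sum_{\alpha,\beta}W(\xi_{\alpha_1}\otimes\dots\otimes\xi_{\alpha_i}\otimes I\xi_{\beta_j}\otimes\dots\otimes I\xi_{\beta_1})\otimes b_{\alpha_1}\cdots b_{\alpha_i}b_{\beta_j}^*\cdots b_{\beta_1}^*,
\]
where $\alpha\in\{1,\dots,d\}^i$ and $\beta\in\{1,\dots,d\}^j$.

\begin{lemma}\label{approx}
For fixed $i$ and $j$ we have $\|X_{ij}^{(d)}-L_d^iL_d^{*j}\|=O(d^{-1/2})$.
\end{lemma}

\begin{proof}
Expand the Wick words by Theorem \ref{wick}. The subset $J=\{1,\dots,i\}$ contributes exactly $L_d^iL_d^{*j}$. We estimate the contribution of each other subset $J$.

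Let $\mu_k:H^{\otimes k}\otimes\F_q(H)\to\F_q(H)$ be concatenation, where $H^{\otimes k}$ has the undeformed inner product. Define $\mu_k'$ in the same way for $\F_{q'}(\C^d)$. By \eqref{Mbound}, $\|\mu_k\|\leq(1-|q|)^{-k/2}$ and $\|\mu_k'\|\leq(1-|q'|)^{-k/2}$. After the tensor legs are regrouped, the contribution of $J$ is
\[
q^{|\sigma_J|}\,(\mu_{|J|}\otimes\mu_i')(G_J\otimes1)(\mu_{i+j-|J|}\otimes\mu_j')^*
\]
for an operator
\[
G_J:H^{\otimes(i+j-|J|)}\otimes(\C^d)^{\otimes j}\to H^{\otimes|J|}\otimes(\C^d)^{\otimes i}.
\]
Each summation index occurs once in the Wick word and once in the coefficient. So, up to unitary permutations of legs, $G_J$ is a tensor product of one factor for each place $r\in\{1,\dots,i+j\}$. These factors are as follows.
\begin{itemize}
\item If $r\leq i$ and $r\in J$, the factor is the unit vector $d^{-1/2}\sum_k\xi_k\otimes\eta_k$. If $r>i$ and $r\notin J$, it is the adjoint of this vector.
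\item If $r>i$ and $r\in J$, the factor is the operator $d^{-1/2}\sum_k(I\xi_k)\eta_k^*$ from $\C^d$ to $H$. If $r\leq i$ and $r\notin J$, it is the adjoint of this operator.
\end{itemize}
Factors of the second kind have norm at most $d^{-1/2}$ by \eqref{contr}. At least one occurs when $J\neq\{1,\dots,i\}$, so $\|G_J\|\leq d^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
We may assume $\|m_\varphi\|_{cb}<\infty$. Consider the C*-algebra of bounded sequences in the algebras $B(\F_q(H)\otimes\F_{q'}(\C^d))$, modulo the sequences which tend to zero in norm. Let $b$ be the class of $(\sqrt{1-s}\,L_d)_d$. By Lemma \ref{relation}, $b^*b-sbb^*=1-s$. Each $L_d^*$ annihilates $\Omega\otimes\Omega$, so $b$ is not invertible. Lemma \ref{disc} identifies $C^*(b)$ with $C^*(a)$, where $a=a_s$.

Given finitely many scalars $\lambda_{ij}$, put
\[
Y_d=\sum_{i,j}\lambda_{ij}(1-s)^{\frac{i+j}2}X_{ij}^{(d)} .
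\]
We have $(m_\varphi\otimes\id)X_{ij}^{(d)}=\varphi(i+j)X_{ij}^{(d)}$. Applying Lemma \ref{approx} twice, we obtain
\begin{align*}
\Big\|\sum\lambda_{ij}\varphi(i+j)a^ia^{*j}\Big\|&=\limsup_d\|(m_\varphi\otimes\id)Y_d\|\\
&\leq\|m_\varphi\|_{cb}\limsup_d\|Y_d\|=\|m_\varphi\|_{cb}\Big\|\sum\lambda_{ij}a^ia^{*j}\Big\| .
\end{align*}
Evaluate the character $\chi_1$ on the left. This shows that $a^ia^{*j}\mapsto\varphi(i+j)$ defines a functional on $C^*(a)$ of norm at most $\|m_\varphi\|_{cb}$. Lemma \ref{functional} finishes the proof.
\end{proof}

The two bounds now meet.

\begin{thma}
Let $-1<q<1$, let $p=|q|$, and let $m_\varphi$ be the radial multiplier on $\Gamma_q(H_\R,U)$ with bounded symbol $\varphi$.
\begin{enumerate}
\item For every $(H_\R,U)$ we have $\|m_\varphi\|_{cb}\leq\|\varphi\|_{[p]}$.
\item If $\dim H_\R=\infty$, then $\|m_\varphi\|_{cb}=\|\varphi\|_{[p]}$.
\end{enumerate}
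\end{thma}

\begin{proof}
For (1), suppose $\|\varphi\|_{[p]}<\infty$. By Theorem \ref{wick}, the map $\Phi_\varphi$ of Corollary \ref{upper} agrees with $m_\varphi$ on Wick words. Being normal, it preserves $\Gamma_q(H_\R,U)$.

For (2), suppose $\|m_\varphi\|_{cb}<\infty$. If $q=0$, apply Proposition \ref{lower} with $q'=0$. Otherwise it gives $\|\varphi\|_{[s]}\leq\|m_\varphi\|_{cb}$ for every $s\in[0,p)$. As $s\uparrow p$, the entries of $B_s(\varphi)$ converge to those of $B_p(\varphi)$, while $c_\pm$ do not depend on $s$. The trace norm is lower semicontinuous for entrywise convergence, so $\|\varphi\|_{[p]}\leq\|m_\varphi\|_{cb}$.
\end{proof}

\section{Comparison with the Free Case}

It remains to analyze the matrix $B_p(\varphi)$. Write $\operatorname{Hank}(\psi)=[\psi(k+l)]_{k,l\geq0}$, and let $\mathsf D$ be the diagonal matrix with entries $(p;p)_k^{-1/2}$. Then
\[
B_p(\varphi)=\mathsf D\operatorname{Hank}(\psi_p)\,\mathsf D,\qquad\|\mathsf D\|^2=1/(p;p)_\infty .
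\]
Since $(p;p)_k$ converges at a geometric rate, $\mathsf D-(p;p)_\infty^{-1/2}$ is trace class.

\begin{thmb}
Let $-1<q<1$, $p=|q|$ and $\dim H_\R=\infty$. The following hold on $\Gamma_q(H_\R,U)$.
\begin{enumerate}
\item For every bounded $\varphi$,
\[
\|\varphi\|_{[0]}\leq\|m_\varphi\|_{cb}\leq\frac{(-p;p)_\infty}{(p;p)_\infty}\,\|\varphi\|_{[0]},
\]
and both constants are optimal.
\item For complex $z$ with $|z|<1$,
$\displaystyle\|z^N\|_{cb}=\frac{|(z^2;p)_\infty|}{(|z|^2;p)_\infty}$.
\item As $n\to\infty$,
$\displaystyle\|P_n\|_{cb}=\frac{n}{(p;p)_\infty}\int_0^{2\pi}|(e^{i\theta};p)_\infty|\,\frac{d\theta}{2\pi}+O(1)$.
\end{enumerate}
\end{thmb}

\begin{proof}
We begin with (2). For $\varphi(n)=z^n$ we have $c_\pm=0$ and $\psi_p(n)=(z^2;p)_\infty z^n$. So $B_p(\varphi)=(z^2;p)_\infty uu^{\mathsf t}$, where $u_k=z^k/\sqrt{(p;p)_k}$. By \eqref{euler}, $\|u\|^2=1/(|z|^2;p)_\infty$, and Theorem A gives the formula.

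The first inequality in (1) is Proposition \ref{lower} with $q'=0$. For the second, note that $\psi_p=(pS^2;p)_\infty\psi_0$. The matrix $\operatorname{Hank}(S\psi)$ is obtained from $\operatorname{Hank}(\psi)$ by deleting a row, so its trace norm is no larger. Hence
\[
\|\operatorname{Hank}(\psi_p)\|_1\leq(-p;p)_\infty\|\operatorname{Hank}(\psi_0)\|_1,
\]
and conjugation by $\mathsf D$ contributes at most the factor $1/(p;p)_\infty$. The first constant is attained by $\varphi=1$. For $\varphi(n)=(ir)^n$ with $0<r<1$, part (2) gives
\[
\frac{\|m_\varphi\|_{cb}}{\|\varphi\|_{[0]}}=\frac{(-pr^2;p)_\infty}{(pr^2;p)_\infty},
\]
which tends to the second constant as $r\uparrow1$.

For (3), take $\varphi=\delta_n$, and put $f(z)=(z^2;p)_\infty=\sum_t\varepsilon_tz^{2t}$. The matrix $\operatorname{Hank}(\psi_p)$ is supported on $\{0,\dots,n\}^2$. Reversing the order of its columns turns it into $f(\mathsf J)$, where $\mathsf J$ is the nilpotent Jordan block of size $n+1$. Let $\mathsf C$ be the cyclic shift which differs from $\mathsf J$ in one entry. Then $\|\mathsf J^k-\mathsf C^k\|_1\leq k$, so
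\[
\|f(\mathsf J)-f(\mathsf C)\|_1\leq\sum_t2t|\varepsilon_t|<\infty .
\]
Since $|f|$ is Lipschitz on the circle,
\[
\|f(\mathsf C)\|_1=\sum_{\zeta^{n+1}=1}|f(\zeta)|=n\int_0^{2\pi}|(e^{i\theta};p)_\infty|\,\frac{d\theta}{2\pi}+O(1).
\]
Finally, $\|f(\mathsf J)\|\leq\sum_t|\varepsilon_t|$ for all $n$. So replacing $\mathsf D$ by the scalar $(p;p)_\infty^{-1/2}$ changes $\|B_p(\delta_n)\|_1$ by $O(1)$. This proves (3).
\end{proof}

Because Section 3 applies to every twist, Haagerup's truncation argument from \cite{Ha} gives an approximation property beyond the $q$-deformed case.

\begin{cor}\label{ccap}
Let $T$ be a twist with $\|T\|<1$ on a finite dimensional Hilbert space. Let $\mathcal M\subset B(\F)$ be a von Neumann algebra whose homogeneous elements span a weak* dense subspace. Then $\mathcal M$ has the w*CCAP.
\end{cor}

\begin{proof}
Put $p=\|T\|$. For $0<r<1$, let $\varphi(n)=r^n$ for $n\leq k$ and $\varphi(n)=0$ for $n>k$. The normal map $\Phi_\varphi$ preserves $\mathcal M$ and has finite rank on it. By the computations in the proof of Theorem B,
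\[
\|\Phi_\varphi\|_{cb}\leq1+C\sum_{n>k}nr^n
\]
with $C$ depending only on $p$. Choose $r\to1$ and $k\to\infty$ so that the right side tends to $1$. For $\xi\in\F^i$, $\eta\in\F^j$ and $y\in\mathcal M$,
\[
\langle\xi,\Phi_\varphi(y)\eta\rangle=\sum_{n\leq i+j}\varphi(n)\langle\xi,\Phi_{\delta_n}(y)\eta\rangle ,
\]
because both sides are normal in $y$ and agree on homogeneous elements. The same identity holds for $\varphi=1$ and $\Phi_\varphi=\id$. Hence $\Phi_\varphi\to\id$ on $\mathcal M$ in the point-weak* topology, and we may rescale these maps to complete contractions.
\end{proof}

The hypothesis on $\mathcal M$ is what a Wick formula provides. For the tracial Yang--Baxter algebras of \cite{BS2}, such a formula is due to Kr\'olak \cite{Kr}.

\begin{rem}\label{finite}
Some assumption on the dimension is needed in Theorem A(2). We have $\|\delta_1\|_{[p]}=2/\sqrt{1-p}$. If $H_\R=\R$ and $s=s(1)$, then $P_1(x)=\tau(sx)s$ for the vacuum trace $\tau$, so
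\[
\|P_1\|_{cb}=\tau(|s|)\,\|s\|<2/\sqrt{1-|q|}.
\]
For $2\leq\dim H_\R<\infty$, the trace class condition is sufficient by Theorem A(1), and $\|P_n\|_{cb}=O(n)$. We have not determined whether the condition is also necessary in that range.
\end{rem}

\end{document}
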